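\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Ch}{\mathit{Choice}}
\newcommand{\Num}{\mathit{Num}}
\newcommand{\Plus}{\mathit{Plus}}
\newcommand{\Times}{\mathit{Times}}
\newcommand{\Gn}{\mathit{Gn}}
\newcommand{\Wit}{\mathit{Wit}}
\newcommand{\Ord}{\mathit{Ord}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eqd}{^{=}_{\Eq}}

\title{\bf Non-Herbrand Stable Models\\ without Domain Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lifschitz, Pichotta and Yang showed that the stable models of a function-free
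sentence that satisfy the domain closure assumption correspond, one-to-one up
to isomorphism, to the Herbrand stable models of another sentence. We remove
domain closure and the restriction on function symbols. Our translation applies
to every first-order sentence and never represents the same model twice. It is
optimal: it represents every stable model that any sentence at all represents
exactly once. These models include all finite, computable and term-generated
stable models, and a model elementarily equivalent to any given countable
stable model. Whether they always include all countable stable models is
independent of ZFC. For finite stable models we also give a translation into
safe disjunctive programs, with one answer set for each isomorphism class.
\end{abstract}

\section{Introduction}

Our starting point is the paper ``Relational theories with null values and
non-Herbrand stable models'' by Lifschitz, Pichotta and Yang \cite{lpy}. Under
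the general stable model semantics \cite{fll}, an object may have several names
or none, whereas in a Herbrand model it has exactly one. Motivated by Reiter's
null values \cite{reiter}, the authors of \cite{lpy} show how to allow several
names. Their Theorem~4 concerns a sentence~$F$ in a signature without function
constants of positive arity, with all predicates intensional. It says that the
stable models of~$F$ satisfying the domain closure axiom are described by the
Herbrand stable models of a sentence in which equality is replaced by an
ordinary predicate~$\Eq$. Each isomorphism class is described exactly once.

Objects without names are outside the scope of that theorem. Consider the
sentence
\begin{equation}\label{ex}
\exists x\,P(x)
\end{equation}
in the signature $\{a,P\}$. Its stable models are the interpretations in
which~$P$ is a singleton. Up to isomorphism there is one of cardinality~1, and
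there are two of each greater cardinality, according to whether $P(a)$ holds.
Domain closure excludes all but the first.

One can reach the other models by adding new names. The difficulty is that a
model can then be named in many ways, so that the correspondence is no longer
one-to-one. We ask how much of the theorem from \cite{lpy}, including
uniqueness, survives when its hypotheses are dropped. Since a finite signature
has only countably many ground terms, the most that one can hope for is a
translation that describes every countable stable model exactly once.

Our main result, Theorem~\ref{t2}, gives a one-to-one translation for arbitrary
sentences whose range is the largest possible. It is obtained by conjoining the
translation from \cite{lpy}, extended to function constants, with a fixed
sentence that depends only on the signature. Theorem~\ref{t3} describes what
this range contains. If every set is constructible, it consists of all
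countable stable models. That conclusion cannot be proved in ZFC for our
translation or for any other, even when the given program is a single choice
rule (Theorem~\ref{t5}).

These results involve infinite Herbrand universes, and they concern
representation and not computation. For finite models, Theorem~\ref{t7} gives a
one-to-one translation into the input language of answer set solvers.

\section{Stable Models and Quotients}

\subsection{Review of the General Stable Model Semantics}

Throughout the paper, $\sigma$ is a finite signature, $F$ is a first-order
sentence of~$\sigma$, and $\p$ is any list of predicate constants of~$\sigma$,
called intensional. Object constants are function constants of arity~0. The
primitive connectives are $\bot,\land,\lor,\to$, and $\neg F$ abbreviates
$F\to\bot$. ``Countable'' includes ``finite.''

The {\sl stable models} of $F$ are the models of the second-order sentence
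\[
\SM_\p[F]:\qquad F\land\neg\exists\bv\,(\bv<\p\land F^*(\bv))
\]
\cite{fll}. Here $\bv$ has a predicate variable $v_P$ for each $P$ in~$\p$;
$\bv\le\p$ expresses componentwise inclusion, and $\bv<\p$ adds that some
inclusion is proper. The operation~$^*$ turns $P(\mathbf t)$ into
$v_P(\mathbf t)$ for $P$ in~$\p$, leaves other atomic formulas unchanged,
commutes with $\land,\lor,\forall,\exists$, and turns $G\to H$ into
$(G^*\to H^*)\land(G\to H)$.

By induction, $F^*(\p)$ is equivalent to $F$, and $F^*(\bv)$ implies $F$ when
$\bv\le\p$. Two consequences will be used repeatedly. First, for $\bv\le\p$ the
formula $(\neg G)^*(\bv)$ is equivalent to $\neg G$. So conjoining a
{\sl constraint} $\neg G$ only removes the stable models that violate it.
Second, for the {\sl choice formula}
\[
\Ch(P):\qquad \forall\bx\,(P(\bx)\lor\neg P(\bx)),
\]
$\Ch(P)^*(\bv)$ is equivalent, for $\bv\le\p$, to $v_P=P$. So making a
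non-intensional predicate intensional and conjoining its choice formula does
not change the stable models. When we speak of {\sl Herbrand stable models},
all predicate constants are understood to be intensional.

\subsection{Representing Stable Models by Herbrand Interpretations}

Let $\Eq$ be a new binary predicate constant. As in \cite{lpy}, $G\eqd$ is the
result of replacing every equality $t_1=t_2$ in $G$ by $\Eq(t_1,t_2)$. Let
$E_\sigma$ be the conjunction of the reflexivity, symmetry and transitivity
axioms for equality with the sentences
\[
\forall\bx\by\,(P(\bx)\land\bx=\by\to P(\by)),\qquad
\forall\bx\by\,(\bx=\by\to f(\bx)=f(\by))
\]
for all predicate constants $P$ and all function constants $f$ of positive
arity in~$\sigma$.

Let $J$ be an interpretation of a signature that includes $\sigma\cup\{\Eq\}$.
If $J$ satisfies $(E_\sigma)\eqd$, then $\Eq$ is a congruence for the symbols
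of~$\sigma$, and the quotient $J/\Eq$ is an interpretation of~$\sigma$. We say
then that $J$ {\sl represents} every interpretation isomorphic to $J/\Eq$.
Define
\[
F^\sharp\;=\;(F\land E_\sigma)\eqd\land\Ch(\Eq)\land
\bigwedge_{P\in\sigma,\ P\notin\p}\Ch(P).
\]
An interpretation is {\sl term-generated} if each of its elements is the value
of a ground term. By $\sigma^+$ we denote $\sigma\cup\{\Eq,0,s\}$, where $0$ is
a new object constant and $s$ is a new unary function constant.

\begin{thm}\label{t1}
Let $\tau$ consist of $\sigma\cup\{\Eq\}$ and any set of new function
constants, and assume that $\tau$ contains an object constant. A Herbrand
interpretation of~$\tau$ is a stable model of $F^\sharp$ iff it represents a
stable model of~$F$. Furthermore:
\begin{itemize}
\item[(a)] if $\tau=\sigma\cup\{\Eq\}$, the stable models represented are the
term-generated ones, and each is represented exactly once;
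\item[(b)] if $\tau$ has $\kappa$ new object constants, every stable model of
cardinality at most $\kappa$ is represented;
\item[(c)] if $\tau=\sigma^+$, the stable models represented are the countable
ones.
\end{itemize}
\end{thm}

Without function constants of positive arity, being term-generated is the same
as satisfying the domain closure axiom. Thus part~(a) includes Theorem~4 of
\cite{lpy}. The proof of Theorem~\ref{t1} is a direct extension of theirs; all
proofs are collected in Section~\ref{proofs}.

In parts (b) and (c), uniqueness is lost. With two new object constants, the
translation of~(\ref{ex}) has 10 Herbrand stable models, which represent only 5
non-isomorphic models. With $0$ and $s$, each countable stable model
of~(\ref{ex}) that has more than one element is represented continuum many
times.

\section{One-to-One Translations}

\subsection{Identifiable Interpretations}

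Call an interpretation $I$ of $\sigma$ {\sl identifiable} if there is a
sentence $G$, in some finite signature that includes $\sigma\cup\{\Eq\}$, such
that exactly one Herbrand stable model of $G$ represents~$I$. The sentence $G$
may depend on~$I$, and nothing is required of its other Herbrand stable models.
Plainly no one-to-one translation can represent a model that is not
identifiable. Our main theorem says that this is the only obstacle.

Its statement refers to the rule
\begin{equation}\label{rho}
\forall x\,\bigl(\forall y\,(C(y,x)\to W(y))\to W(x)\bigr),
\end{equation}
which in the language of answer set programming is a nondisjunctive rule with
one conditional literal.

\begin{thm}\label{t2}
For every finite signature $\sigma$ there is a sentence $B_\sigma$, in
$\sigma^+$ extended by auxiliary predicate constants, such that for all $F$ and
$\p$ the sentence $F^\dagger=F^\sharp\land B_\sigma$ has the following
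properties:
\begin{itemize}
\item[(a)] every Herbrand stable model of $F^\dagger$ represents an
identifiable stable model of~$F$;
\item[(b)] every identifiable stable model of $F$ is represented by exactly one
Herbrand stable model of~$F^\dagger$.
\end{itemize}
The sentence $B_\sigma$ is a conjunction of choice formulas, constraints, and
rule~(\ref{rho}).
\end{thm}

Thus the Herbrand stable models of $F^\dagger$ correspond bijectively to the
isomorphism classes of identifiable stable models of~$F$. For a fixed
signature, $F^\dagger$ is obtained from $F$ in linear time.

To describe the extent of this class we need G\"odel's constructible
universe~$L$. An interpretation {\sl has a constructible copy} if it is
isomorphic to an interpretation that belongs to $L$ and whose universe is a
subset of~$\N$. All finite and all computable interpretations have this
property. By $\omega_1^L$ we denote the least ordinal that is uncountable
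in~$L$.

\begin{thm}\label{t3}
\begin{itemize}
\item[(a)] Every term-generated interpretation, and every interpretation that
has a constructible copy, is identifiable.
\item[(b)] Every countable stable model of $F$ is elementarily equivalent to an
identifiable stable model of~$F$.
\item[(c)] For a nonzero countable ordinal $\alpha$, the ordering $(\alpha,<)$
is identifiable iff $\alpha<\omega_1^L$.
\end{itemize}
\end{thm}

By part~(a), $F^\dagger$ covers all models treated in \cite{lpy}. By part~(b),
a first-order sentence $H$ holds in all countable stable models of $F$ iff
$H\eqd$ holds in all Herbrand stable models of~$F^\dagger$.

\subsection{Exact Translations}

A sentence $G$, in a finite signature that includes $\sigma\cup\{\Eq\}$, is an
{\sl exact translation} of $F$ if each of its Herbrand stable models represents
a stable model of~$F$, and each countable stable model of $F$ is represented by
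exactly one of them.

For instance, all countable stable models of~(\ref{ex}) have computable copies,
so that $F^\dagger$ is exact in this case. The same holds whenever $\sigma$ has
no function constants of positive arity, all predicates are intensional, and
$F$ is safe: in the stable models of such a sentence, predicates hold only of
named objects \cite[Proposition~1]{llp}.

In \cite{lpy}, domain closure ensures that a model is determined by its
diagram, the set of ground atomic formulas true in it. The next theorem shows
that some such invariant is precisely what exactness requires. A {\sl code} of
$I$ is a Herbrand interpretation of $\sigma^+$ that represents~$I$. We identify
it with the set of G\"odel numbers of its true atoms, and write $X\cong Y$ if
the codes $X$ and $Y$ represent the same interpretations. Recall that a
relation between sets of natural numbers is $\Sigma^1_2$ if it is defined,
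without parameters, by a formula $\exists Y\forall Z\,\varphi$, where $Y,Z$
range over subsets of $\N$ and $\varphi$ is arithmetical. The classes
$\Sigma^1_1$ and $\Pi^1_1$ correspond to the prefixes $\exists Y$ and
$\forall Y$.

\begin{thm}\label{t4}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $F$ has an exact translation;
\item[(ii)] $F^\dagger$ is an exact translation of $F$;
\item[(iii)] there is a function $d$ with a $\Sigma^1_2$ graph, from the codes
of stable models of $F$ to subsets of~$\N$, such that $d(X)=d(Y)$ iff
$X\cong Y$.
\end{itemize}
\end{thm}

It remains to ask whether these conditions always hold. Let $R$ be a binary
predicate constant. The stable models of $\Ch(R)$ are all directed graphs.

\begin{thm}\label{t5}
If ZFC is consistent, the assertion that every sentence has an exact
translation is independent of ZFC. More precisely:
\begin{itemize}
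\item[(a)] if $V=L$, then $F^\dagger$ is exact for all $F$ and $\p$;
\item[(b)] if $\omega_1^L<\omega_1$, then $\Ch(R)$ has no exact translation;
\item[(c)] if $\omega_1^L<\omega_1$ and $2^{\aleph_0}>\aleph_1$, then some
sentence has exactly $\aleph_1$ countable stable models up to isomorphism, but
no sentence of a finite signature has exactly $\aleph_1$ Herbrand stable
models.
\end{itemize}
\end{thm}

Part~(c) shows that the failure is not caused by our definition of
``represents'': under its hypotheses there is no bijection of any
kind.\footnote{The hypothesis of (a) is not necessary. Schrittesser and
T\"ornquist \cite{st} show that in the extension of $L$ by a Sacks or Miller
real, every $\Sigma^1_1$ binary relation has a $\Delta^1_2$ maximal discrete
set. Applied to $\cong$, this gives a $\Sigma^1_2$ set with exactly one code
from each class. By Lemma~\ref{crit} below, $F^\dagger$ is always exact in
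those models too.}

\subsection{Logic Programs}

A sentence is {\sl universal} if it is a conjunction of universal closures of
quantifier-free formulas. This includes disjunctive logic programs with choice
rules and function symbols, safe or not.

\begin{thm}\label{t6}
\begin{itemize}
\item[(a)] If $F$ is universal, then every stable model of~$F$, of any
cardinality, is elementarily equivalent to a model represented by a Herbrand
stable model of~$F^\dagger$.
\item[(b)] There is no conjunction $G$ of a universal sentence and constraints,
in a finite signature, such that every computable directed graph is represented
by exactly one Herbrand stable model of~$G$.
\end{itemize}
\end{thm}

Part~(a) says that for logic programs the restriction to countable models
costs nothing as far as first-order consequences are concerned. Part~(b) says
that Theorem~\ref{t2} would be false without rule~(\ref{rho}), already for
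$F=\Ch(R)$.

Part~(a) does not extend to arbitrary sentences.\footnote{Circumscription
behaves in a similar way; see \cite{schlipf}.} Let $D$ say that $<$ is a dense
linear order with at least two elements, and let $K(P,Q)$ be
\begin{multline*}
\forall xP(x)\;\lor\;\forall xQ(x)\;\lor\;
\exists xy\,(P(x)\land Q(y)\land\neg\,x<y)\\
\lor\;\exists z\forall x\,((x<z\to P(x))\land(z<x\to Q(x))).
\end{multline*}
With $P$ and $Q$ intensional, take $F$ to be
\[
\neg\neg D\land\forall x(P(x)\lor Q(x))\land
\bigl(K(P,Q)\to\forall x(P(x)\land Q(x))\bigr)\land
\neg\neg\forall x(P(x)\land Q(x)).
\]
In a model of $F$, both $P$ and $Q$ hold everywhere. A pair $(u,v)<(P,Q)$
satisfies $F^*$ iff $u\cup v$ is the universe and $K(u,v)$ is false, that is,
iff $(u,v)$ is a Dedekind gap. So the real line gives a stable model, but no
stable model is countable.

\section{Calculating Finite Stable Models}

\subsection{Reducing Finite Stable Models to Answer Sets}

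For finite models, uniqueness can be achieved with a finite Herbrand universe.
Let $\hat\sigma$ be obtained from $\sigma$ by replacing each $k$-ary function
constant $f$ with a $(k+1)$-ary predicate constant $\hat f$. The {\sl table} of
an interpretation of $\sigma$ with universe $\{1,\dots,n\}$ is the set of atoms
of $\hat\sigma$ that list its relations and the graphs of its functions. Let
$\Ord_n$ consist of the facts
\[
\mathit{First}(1),\quad \mathit{Last}(n),\quad U(i)\ \ (1\le i\le n),\quad
\mathit{Next}(i,i+1)\ \ (1\le i<n),\quad
\mathit{Lt}(i,j)\ \ (1\le i<j\le n).
\]

\begin{thm}\label{t7}
From $\sigma$, $F$ and $\p$ one can construct in polynomial time a safe
function-free disjunctive program $\Pi_F$, with choice rules, that has the
following property for every $n\ge1$. The $\hat\sigma$-part of each answer set
of $\Pi_F\cup\Ord_n$ is the table of a stable model of~$F$, and each
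isomorphism class of $n$-element stable models of $F$ arises from exactly one
answer set.
\end{thm}

For~(\ref{ex}), the program has one answer set when $n=1$ and two when $n>1$.
The sentence $F$ may have arbitrary quantifiers and function constants, and it
need not be safe. For fixed $F$ the ground program has size polynomial in~$n$.
We have not tested the translation experimentally.

\subsection{Comparison with Earlier Translations}

Zhang, Zhang, Ying and Zhou \cite{zzyz} reduce first-order theories under the
stable model semantics to logic programs over finite structures, and Zhang and
Zhang \cite{zz} reduce disjunctive programs to normal programs over infinite
structures. These translations preserve the class of models up to auxiliary
symbols; they do not select among isomorphic models. Gebser, Sabuncu and Schaub
\cite{gss} use answer set solvers to find finite classical models, and Dan\v co
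et al.\ \cite{djca} compute complete symmetry breaks for finite algebras. The
proof of Theorem~\ref{t7} combines two known techniques: the choice of
lexicographically least models \cite{cglr}, and saturation over an ordered
universe \cite{eg95,egm}.

Infinite minimal and stable models were studied by methods of recursion theory
in \cite{schlipf,mnr,eg97}. The compactness argument in Lemma~\ref{univ} below
is close to the treatment of disjunctive programs in \cite{eg97,zz}. The use of
uniformization to pass from a $\Sigma^1_2$ family to a $\Pi^1_1$ family is
familiar in set theory; see, for instance, \cite{st}. The optimality assertion
of Theorem~\ref{t2} rests on Lemma~\ref{largest}, which is in the spirit of the
existence of a largest thin $\Pi^1_1$ set \cite{kechris}. We do not know of an
earlier statement of that lemma.

\section{Proofs of Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{t1}}

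\begin{lemma}\label{quot}
If $J$ satisfies $(E_\sigma)\eqd$, then $J\models\SM_\p[(F\land E_\sigma)\eqd]$
iff $J/\Eq\models\SM_\p[F]$.
\end{lemma}

\begin{proof}
Let $I=J/\Eq$, and let $h$ be the quotient map. By induction on formulas,
$I\models F$ iff $J\models F\eqd$. By the same induction, for any tuple $\bu$
of relations on~$I$,
\[
I\models F^*(\bu)\quad\text{iff}\quad J\models (F\eqd)^*(h^{-1}(\bu));
\]
here we use that $^*$ commutes with replacing equality by $\Eq$, because $\Eq$
is not in~$\p$. For $\bv\le\p$, the formula $((E_\sigma)\eqd)^*(\bv)$ holds in
$J$ iff each member of $\bv$ is closed under replacing arguments by
$\Eq$-related ones, that is, iff $\bv=h^{-1}(\bu)$ for some~$\bu$. Since $h$ is
onto, $h^{-1}(\bu)<\p$ holds in $J$ iff $\bu<\p$ holds in~$I$. Hence the tuples
that refute the stability of $J$ are the inverse images of those that refute
the stability of~$I$.
\end{proof}

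\begin{proof}[Proof of Theorem~\ref{t1}]
The stable models of $F^\sharp$, with all predicates intensional, are the
models of $\SM_\p[(F\land E_\sigma)\eqd]$. They satisfy $(E_\sigma)\eqd$, so
the first assertion follows from Lemma~\ref{quot}.

Let $h$ map the ground terms of $\tau$ onto the universe of $I$ and commute
with the function constants of~$\sigma$. Define a Herbrand interpretation by
making $P(\mathbf t)$ true iff $P$ holds of $h(\mathbf t)$ in~$I$, and
$\Eq(t,t')$ true iff $h(t)=h(t')$. It represents~$I$, and every Herbrand
interpretation of $\tau$ that represents $I$ arises in this way. A map
commuting with the function constants of $\sigma$ can be chosen freely on the
terms whose outermost symbol is new, and it is determined by its values on
them. In case~(a) there are no such terms, so the only candidate for $h$ is
evaluation, which is onto iff $I$ is term-generated. In cases (b) and~(c), map
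the new object constants, or the terms $0,s(0),s(s(0)),\dots$, onto~$I$.
Finally, a quotient of a Herbrand interpretation of $\sigma^+$ is countable.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

We use the following classical facts; see \cite[Chapters~3, 4 and~8]{mosch} and
\cite[Chapter~25]{jech}. The letters $X,Y,Z$ range over subsets of~$\N$.
\begin{itemize}
\item[(D1)] The class $\Sigma^1_2$ includes $\Sigma^1_1$ and $\Pi^1_1$, and is
closed under conjunction, disjunction, number quantifiers and existential set
quantifiers. There is a $\Pi^1_1$ relation $Q_0(e,X,Y)$ such that every
$\Sigma^1_2$ set equals $\{X:\exists Y\,Q_0(e,X,Y)\}$ for some $e\in\N$.
\item[(D2)] (Normal form.) For each $\Pi^1_1$ relation $Q$, one can assign to
every tuple $\xi$ of its arguments a linear ordering $\prec_\xi$ of $\N$,
computable uniformly in~$\xi$, which is a well-ordering iff $Q(\xi)$.
\item[(D3)] (Novikov, Kond\^o, Addison.) Every $\Pi^1_1$ relation $Q(X,Y)$
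includes a $\Pi^1_1$ relation that is the graph of a function with the same
domain. The same is true of $\Sigma^1_2$.
\item[(D4)] (Boundedness.) The ranks of the members of a closed set of
well-founded relations on $\N$ are bounded by a countable ordinal. More
generally, this holds for analytic sets.
\item[(D5)] (Mansfield, Solovay.) A $\Sigma^1_2$ set either is included in $L$
or has a nonempty perfect subset.
\item[(D6)] (G\"odel, Addison.) There is a well-ordering $<_L$ of the
constructible subsets of $\N$ such that for every $\Sigma^1_2$ relation $Q$ the
set $\{X\in L: Q(X,Y)\text{ for all }Y<_LX\}$ is $\Sigma^1_2$.
\end{itemize}
The set of codes is arithmetical, and $\cong$ is $\Sigma^1_1$. The Herbrand
stable models of any sentence of a finite signature form a $\Pi^1_1$ set, as
one sees from the definition of~$\SM$. We write $[X]$ for the $\cong$-class
of~$X$.

\begin{lemma}\label{largest}
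There is a $\Sigma^1_2$ set $T$ of codes that has at most one member in each
$\cong$-class, and has a member in every class that some $\Sigma^1_2$ set meets
in exactly one point.
\end{lemma}

\begin{proof}
Apply (D2) to the relation $Q_0$ from (D1). For $e\in\N$ and
$\alpha<\omega_1$, let
\[
U_{e,\alpha}=\{X:\text{ for some $Y$, the ordering $\prec_{e,X,Y}$ embeds into
$\alpha$}\}.
\]
These sets increase with $\alpha$, and their union is
$U_e=\{X:\exists Y\,Q_0(e,X,Y)\}$. Say that the pair $(\alpha,e)$
{\sl isolates} a code $X$ if $U_{e,\alpha}\cap[X]$ has exactly one member. This
condition depends only on~$[X]$. Order the pairs lexicographically, and let $T$
be the set of codes $X$ such that some pair isolates~$X$, and
$X\in U_{e,\alpha}$ for the least such pair $(\alpha,e)$.

Then $T$ has exactly one member in each class isolated by some pair, and no
member in any other class. Suppose that a $\Sigma^1_2$ set $U_e$ meets a class
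in the single point~$X$. For large enough $\alpha$ we have
$X\in U_{e,\alpha}\subseteq U_e$, so $(\alpha,e)$ isolates~$X$.

It remains to show that $T$ is $\Sigma^1_2$. If $O$ is a well-ordering of~$\N$,
let $|n|_O$ be the order type of the $O$-predecessors of~$n$. Every countable
ordinal has this form for some $O$ and~$n$. Let $M(e,X,O,n)$ say that for some
$Y$ there is an embedding of $\prec_{e,X,Y}$ into the $O$-predecessors of~$n$.
This relation is $\Sigma^1_1$, and when $O$ is a well-ordering it expresses
that $X\in U_{e,|n|_O}$. Let $S(e,X,O,n)$ be the conjunction of
\begin{gather*}
\exists Y\,\bigl(Y\cong X\land M(e,Y,O,n)\bigr),\\
\neg\exists YZ\,\bigl(Y\ne Z\land Y\cong X\land Z\cong X\land
M(e,Y,O,n)\land M(e,Z,O,n)\bigr).
\end{gather*}
It expresses that $(|n|_O,e)$ isolates~$X$. As $S$ is a conjunction of a
$\Sigma^1_1$ and a $\Pi^1_1$ relation, both $S$ and its negation are
$\Sigma^1_2$. Now $X\in T$ iff there exist $O$, $n$, $e$ such that $O$ is a
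well-ordering of $\N$ (a $\Pi^1_1$ condition) and
\[
M(e,X,O,n)\land S(e,X,O,n)\land
\forall m\,\forall k\,\bigl((m\,O\,n\lor(m=n\land k<e))\to\neg S(k,X,O,m)\bigr).
\]
By (D1), this condition is $\Sigma^1_2$.
\end{proof}

Fix such a set $T$ for the rest of the paper.

\begin{lemma}\label{module}
There is a sentence $B_\sigma$ of the form described in Theorem~\ref{t2} such
that, for all $F$ and $\p$, restriction to $\sigma^+$ is a bijection from the
Herbrand stable models of $F^\sharp\land B_\sigma$ onto the set of members of
$T$ that are stable models of~$F^\sharp$.
\end{lemma}

\begin{proof}
By (D3), there is a $\Pi^1_1$ relation $Q(X,Z)$ that holds for exactly one $Z$
when $X\in T$, and for no $Z$ otherwise. Let $\prec_{X,Z}$ be the orderings
given by (D2) for~$Q$. The relation $m\prec_{X,Z}n$ is arithmetical in
$m,n,X,Z$.

We first express this relation in the Herbrand universe of $\sigma^+$. Take the
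G\"odel number of a term or atom $f(t_1,\dots,t_k)$ to be
$\langle\#f,n_1,\dots,n_k\rangle$, where $n_i$ is the number of $t_i$ and the
brackets denote a primitive recursive coding of tuples. Consider the universal
closures of
\begin{align*}
\Num(x)&\leftrightarrow x=0\lor\exists y\,(x=s(y)\land\Num(y)),\\
\Plus(x,y,z)&\leftrightarrow(\Num(x)\land y=0\land z=x)\\
&\qquad\lor\exists uv\,(y=s(u)\land z=s(v)\land\Plus(x,u,v)),\\
\Times(x,y,z)&\leftrightarrow(\Num(x)\land y=0\land z=0)\\
&\qquad\lor\exists uv\,(y=s(u)\land\Times(x,u,v)\land\Plus(v,x,z)),\\
\Gn(x,y)&\leftrightarrow\bigvee_f\exists\bx\by\,\Bigl(x=f(\bx)\land
\bigwedge_i\Gn(x_i,y_i)\land y=\langle\#f,\by\rangle\Bigr).
\end{align*}
Here $f$ ranges over the function constants of $\sigma^+$, the coding of tuples
is written out in terms of $\Num$, $\Plus$ and $\Times$, and equality is
{\sl not} replaced by~$\Eq$. By induction on terms, these equivalences have
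exactly one solution in the Herbrand universe. In it, $\Num$ is the set of
numerals $s^n(0)$, $\Plus$ and $\Times$ are the graphs of addition and
multiplication, and $\Gn$ relates each term to the numeral of its G\"odel
number.

Let $X$ be the $\sigma^+$-part of a Herbrand interpretation. The condition
$y\in X$ is expressed by
\[
\bigvee_P\exists\bx\by\,\Bigl(P(\bx)\land\bigwedge_i\Gn(x_i,y_i)\land
y=\langle\#P,\by\rangle\Bigr),
\]
where $P$ ranges over the predicate constants of $\sigma^+$. Let a new unary
predicate constant $\Wit$ stand for~$Z$. Then a first-order formula $c(x,y)$
expresses that $x$ and $y$ are numerals and $x\prec_{X,Z}y$. Let $G_\sigma$ be
the conjunction of the four sentences above with
\[
\forall x\,(\Wit(x)\to\Num(x)),\qquad
\forall xy\,(C(x,y)\leftrightarrow c(x,y)).
\]
Define $B_\sigma$ as the conjunction of the choice formulas for $\Num$,
$\Plus$, $\Times$, $\Gn$, $\Wit$, $C$, the constraints $\neg\neg G_\sigma$ and
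$\neg\neg\forall xW(x)$, and rule~(\ref{rho}).

A Herbrand model of $F^\sharp\land B_\sigma$ is determined by a pair $(X,Z)$,
where $X$ is a model of $F^\sharp$ and $Z\subseteq\N$, and every such pair
gives a model. In this model $W$ holds everywhere, and $C$ is $\prec_{X,Z}$ on
the numerals. A tuple $\bv$ of subrelations of its predicates satisfies
$(F^\sharp\land B_\sigma)^*$ iff
\begin{itemize}
\item its components for the six predicates listed above equal those
predicates;
\item its components for the predicates of $\sigma^+$ satisfy $(F^\sharp)^*$;
\item its component $w$ for $W$ satisfies
$\forall x\,(\forall y\,(C(y,x)\to w(y))\to w(x))$.
\end{itemize}
These conditions concern disjoint groups of components, and each holds when its
components are the full predicates. The last one holds for some $w$ other than
the universe iff $C$ is not well-founded, as one sees by taking the complement
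of~$w$. Hence the model is stable iff $X$ is a stable model of $F^\sharp$ and
$\prec_{X,Z}$ is a well-ordering. The second condition is $Q(X,Z)$, and the
lemma follows from the choice of~$Q$.
\end{proof}

\begin{lemma}\label{crit}
For any interpretation $I$ of $\sigma$, the following are equivalent:
(i)~$I$ is identifiable; (ii)~some $\Sigma^1_2$ set contains exactly one code
of~$I$; (iii)~$T$ contains a code of~$I$.
\end{lemma}

\begin{proof}
Assume (i), as witnessed by a sentence $G$ of a finite signature~$\tau$. There
is a computable map $h$ from the ground terms of $\sigma^+$ onto the ground
terms of $\tau$ that commutes with the function constants of~$\sigma$: let
$h(s^n(0))$ enumerate the ground terms of~$\tau$, and let $h$ be constant on
the other terms beginning with~$s$. For a Herbrand interpretation $J$ of $\tau$
satisfying $(E_\sigma)\eqd$, let $h^{-1}(J)$ be obtained by taking the inverse
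images of $\Eq$ and of the predicates of~$\sigma$. This is a code of $J/\Eq$.
The set of all $h^{-1}(J)$, where $J$ is a Herbrand stable model of $G$
satisfying $(E_\sigma)\eqd$, is $\Sigma^1_2$. It contains exactly one code
of~$I$, which gives~(ii).

By Lemma~\ref{largest}, (ii) implies (iii). Finally, assume (iii), and take $F$
to be $\neg\bot$ and $\p$ to be empty. By Theorem~\ref{t1}, every code is a
stable model of $F^\sharp$. By Lemma~\ref{module}, exactly one Herbrand stable
model of $F^\sharp\land B_\sigma$ represents~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{module} and Theorem~\ref{t1}, restriction to $\sigma^+$ is a
bijection from the Herbrand stable models of $F^\dagger$ onto the members of
$T$ that are codes of stable models of~$F$. It does not change the
interpretation represented. By Lemmas~\ref{largest} and~\ref{crit}, $T$
contains exactly one code of each identifiable interpretation and no other
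codes.
\end{proof}

\subsection{Proofs of Theorems~\ref{t3}, \ref{t4} and~\ref{t5}}

\begin{lemma}\label{inv}
Let $d$ be a function with a $\Sigma^1_2$ graph from a set of codes to subsets
of~$\N$, such that $X\cong Y$ implies $d(X)=d(Y)$. Then every value of $d$ is
attained at a code of an identifiable interpretation.
\end{lemma}

\begin{proof}
By (D3), there is a function $g$ with a $\Sigma^1_2$ graph, defined on the
range of~$d$, such that $d(g(Z))=Z$. The range of $g$ is $\Sigma^1_2$. Distinct
members of it have distinct values of~$d$, and so lie in distinct
$\cong$-classes. Apply Lemma~\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) Term-generated interpretations are identifiable by Theorem~\ref{t1}(a),
applied to $\neg\bot$ with $\p$ empty. If $I$ has a constructible copy, then a
code of $I$ can be computed from that copy, and this code is in~$L$. By (D6),
the set of codes $X\in L$ such that no $Y<_LX$ satisfies $Y\cong X$ is
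$\Sigma^1_2$. It contains exactly one code of~$I$, so Lemma~\ref{crit} applies.

(b) By Theorem~\ref{t1}, the codes of stable models of $F$ form a $\Pi^1_1$
set. For such a code $X$, let $d(X)$ be the set of G\"odel numbers of the
first-order sentences true in $X/\Eq$. First-order satisfaction is both
$\Sigma^1_1$ and $\Pi^1_1$, so $d$ has a $\Sigma^1_2$ graph. Apply
Lemma~\ref{inv}.

(c) If $\alpha<\omega_1^L$, then $(\alpha,<)$ has a constructible copy. For the
converse, let $T_0$ be the set of members of $T$ that are codes of
well-orderings. It is $\Sigma^1_2$ and has at most one member for each order
type. In a code of $(\alpha,<)$, the relation $<$ is well-founded and has
rank~$\alpha$. By (D4), the members of a perfect subset of $T_0$ would have
only countably many order types, so that this subset would be countable. Thus
$T_0$ has no nonempty perfect subset, and $T_0\subseteq L$ by (D5). If
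$(\alpha,<)$ is identifiable, then by Lemma~\ref{crit} it has a code in~$T_0$.
So $\alpha$ is the rank of a well-founded relation on $\N$ that belongs to~$L$,
and therefore $\alpha<\omega_1^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By Theorem~\ref{t2}, condition (ii) holds iff all countable stable models of
$F$ are identifiable. Hence (i) implies (ii), and the converse is trivial. If
(ii) holds, then for each code $X$ of a stable model of $F$ let $d(X)$ be the
member of $T$ in~$[X]$. This function is as required in~(iii). If (iii) holds,
then all countable stable models of $F$ are identifiable by Lemma~\ref{inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
(a) If $V=L$, every countable interpretation has a constructible copy. Apply
Theorems~\ref{t2} and~\ref{t3}(a).

(b) The ordering $(\omega_1^L,<)$ is a countable stable model of $\Ch(R)$. By
Theorem~\ref{t3}(c), it is not identifiable.

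(c) Consider the conjunction of $\Ch(C)$, rule~(\ref{rho}), the constraint
$\neg\neg\forall xW(x)$, and a constraint saying that $C$ is a strict linear
order, with $C$ and $W$ intensional. As in the proof of Lemma~\ref{module}, its
stable models are the well-orderings, with $W$ true everywhere. Up to
isomorphism, exactly $\aleph_1$ of them are countable. On the other hand, the
set of Herbrand stable models of a sentence is $\Pi^1_1$. By (D5), either it
has cardinality $2^{\aleph_0}$ or it is included in~$L$. In the second case it
is countable, because $L$ has only $|\omega_1^L|=\aleph_0$ subsets of~$\N$.

The hypothesis of (a) holds in~$L$. The hypotheses of (b) and (c) hold after
forcing over $L$ to collapse $\omega_1^L$ and then adding $\aleph_2$ Cohen
reals \cite[Chapters~14 and~15]{jech}. This proves independence.
\end{proof}

\subsection{Proof of Theorem~\ref{t6}}

\begin{lemma}\label{univ}
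For a universal sentence $F$ there is a computable family of existential
formulas $\theta_{P,k}(\by)$, for $P$ in $\p$ and $k\in\N$, such that a model
of $F$ is stable iff, for each $P$ in~$\p$, every tuple in $P$ satisfies some
$\theta_{P,k}$.
\end{lemma}

\begin{proof}
Since $^*$ commutes with $\land$ and $\forall$, we may write $F$ as
$\forall\bx\,M(\bx)$ with $M$ quantifier-free. Let $I$ be a model of~$F$.
Regard $v_P(\bb)$ as a propositional atom when $\bb$ belongs to $P$ in~$I$, and
as $\bot$ otherwise. Tuples $\bv\le\p$ are then truth assignments. For each
tuple $\ba$ from the universe, $M^*(\bv,\ba)$ becomes a propositional formula,
and $F^*(\bv)$ says that all these formulas are true. Thus $I$ is stable iff
each propositional atom is a consequence of these formulas. By compactness, an
atom is a consequence of them iff it is a consequence of finitely many.

Whether $v_P(\bb)$ is a consequence of $M^*(\bv,\ba_1),\dots,M^*(\bv,\ba_k)$
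depends only on the truth values of the atomic parts of
$M(\ba_1),\dots,M(\ba_k)$, and on the equalities that hold among the members of
$\bb$ and the values of the terms in these formulas. So for $\bb$ in $P$ this
condition is expressed by a quantifier-free formula in
$\ba_1,\dots,\ba_k,\bb$, which can be computed from $P$ and~$k$. Obtain
$\theta_{P,k}$ by quantifying $\ba_1,\dots,\ba_k$ existentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
(a) The condition in Lemma~\ref{univ} passes to elementary substructures. By
the L\"owenheim--Skolem theorem, every stable model of $F$ is therefore
elementarily equivalent to a countable stable model. Apply
Theorems~\ref{t3}(b) and~\ref{t2}.

(b) Suppose that $G$ is such a sentence. By Lemma~\ref{univ}, and because
constraints only remove the models that violate them, the set of Herbrand
stable models of $G$ is arithmetical. Two computable graphs are non-isomorphic
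iff $G$ has two distinct Herbrand stable models, one representing the first
graph and the other the second. This is a $\Sigma^1_1$ condition on the indices
of the graphs, and being an index of a computable graph is arithmetical. Hence
the set of pairs of indices of isomorphic computable graphs is $\Pi^1_1$. But
that set is $\Sigma^1_1$-complete \cite{gk,ffhkmm}, so it is not $\Pi^1_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t7}}

In this subsection a {\sl candidate} is any set $t$ of atoms of $\hat\sigma$
with arguments in $\{1,\dots,n\}$. Together with $\mathit{Lt}$, it defines an
interpretation with universe $\{1,\dots,n\}$. The next lemma is the saturation
construction of \cite{eg95,egm}. We give the proof because we need the
uniqueness of the answer set.

\begin{lemma}\label{sat}
Given a sentence $\forall\mathbf V\varphi$ of the signature
$\hat\sigma\cup\{\mathit{Lt}\}$, where $\mathbf V$ is a list of predicate
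variables and $\varphi$ is first-order, one can construct in polynomial time a
safe function-free disjunctive program $\Pi$, with choice rules, such that for
every $n$ and every candidate~$t$ the following holds. The program
$\Pi\cup\Ord_n$ has exactly one answer set with $\hat\sigma$-part $t$ if $t$
satisfies $\forall\mathbf V\varphi$, and none otherwise.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is built from literals by
$\land,\lor,\forall,\exists$. Treat each $V$ in $\mathbf V$ as a predicate
constant, and introduce a companion $\bar V$ of the same arity. For each
subformula $\psi$ of $\varphi$, introduce a predicate $A_\psi$ whose arguments
are the free variables of~$\psi$. These arguments are suppressed below. For
safety, $U(x)$ is added to the body of each rule for each of its variables~$x$.

The program has three groups of rules. The first consists of $\{R(\bx)\}$ for
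each $R$ in $\hat\sigma$, and $V(\bx)\lor\bar V(\bx)$ for each $V$ in
$\mathbf V$. The second consists of the following rules for each subformula
$\psi$:
\begin{itemize}
\item if $\psi$ is a literal, $A_\psi\leftarrow\psi$, where $\neg V(\bx)$ is
written as $\bar V(\bx)$ and other negations are written with {\it not};
\item if $\psi$ is $\chi\land\eta$, the rule $A_\psi\leftarrow A_\chi,A_\eta$;
\item if $\psi$ is $\chi\lor\eta$, the rules $A_\psi\leftarrow A_\chi$ and
$A_\psi\leftarrow A_\eta$;
\item if $\psi$ is $\exists y\,\chi(y)$, the rule $A_\psi\leftarrow A_\chi(y)$;
\item if $\psi$ is $\forall y\,\chi(y)$, with one more new predicate
$A'_\psi$, the rules
\begin{align*}
A'_\psi(y)&\leftarrow\mathit{First}(y),\ A_\chi(y),\\
A'_\psi(z)&\leftarrow A'_\psi(y),\ \mathit{Next}(y,z),\ A_\chi(z),\\
A_\psi&\leftarrow A'_\psi(y),\ \mathit{Last}(y).
\end{align*}
\end{itemize}
The third group consists of the constraint $\leftarrow\mathit{not}\ A_\varphi$
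and the rules $V(\bx)\leftarrow A_\varphi$ and
$\bar V(\bx)\leftarrow A_\varphi$ for each $V$ in~$\mathbf V$.

Fix $t$. Let $\Pi^t$ be the positive ground program obtained from
$\Pi\cup\Ord_n$ by replacing the choice rules with the facts~$t$, evaluating
comparisons and the negative literals of the second group in $t\cup\Ord_n$, and
deleting the constraint. By the definition of the reduct, the answer sets with
$\hat\sigma$-part $t$ are the minimal models of $\Pi^t$ that
contain~$A_\varphi$.

For a set $Y$ of ground atoms formed with the predicates $V$ and $\bar V$, let
$\mathit{cl}(Y)$ be the closure of $\Ord_n\cup t\cup Y$ under the rules of
$\Pi^t$ that come from the second group. This operation is monotone. Call $Y$ a
{\sl selection} if it contains exactly one atom from each pair
$V(\ba),\bar V(\ba)$. By induction on subformulas, for a selection $Y$ we have
$A_\varphi\in\mathit{cl}(Y)$ iff $\varphi$ holds for $t$ and the values of
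$\mathbf V$ given by~$Y$. Let $Y_1$ be the set of all atoms $V(\ba)$ and
$\bar V(\ba)$. Then $\mathit{cl}(Y_1)$ is a model of~$\Pi^t$, and it is
included in every model of $\Pi^t$ that contains~$A_\varphi$.

Suppose that $t$ satisfies $\forall\mathbf V\varphi$. Every model of $\Pi^t$
includes a selection, and hence contains~$A_\varphi$. So $\mathit{cl}(Y_1)$ is
the least model of~$\Pi^t$ and is the only answer set with
$\hat\sigma$-part~$t$. Suppose instead that a selection $Y$ makes $\varphi$
false. Then $\mathit{cl}(Y)$ is a model of $\Pi^t$ that does not
contain~$A_\varphi$. It is included in $\mathit{cl}(Y_1)$, so no model
containing $A_\varphi$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t7}]
Order the ground atoms of $\hat\sigma$ first by predicate and then
lexicographically by arguments. View candidates as bit strings, and compare
them lexicographically. Consider the conjunction of three conditions on a
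candidate~$t$:
\begin{enumerate}
\item each $\hat f$ is the graph of a total function;
\item $\SM_\p[F]$ holds, where the atomic parts of this sentence are rewritten
in the usual way using the predicates $\hat f$ instead of function constants;
\item for every binary relation $\pi$, if $\pi$ is a permutation of the
universe, then the image of $t$ under $\pi$ is not lexicographically less
than~$t$.
\end{enumerate}
Given $\pi$, the last comparison is first-order: using $\mathit{Lt}$, one says
that there is no atom that belongs to $t$ but not to its image and before which
the two agree. The size of $F^*$ is at most quadratic in the size of~$F$. So
the conjunction can be written, in polynomial time, in the form
$\forall\mathbf V\varphi$, where $\mathbf V$ consists of $\bv$ and~$\pi$.
Stability is invariant under isomorphism. Therefore the candidates satisfying
this sentence are exactly the least tables of the isomorphism classes of
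$n$-element stable models of~$F$. Take $\Pi_F$ to be the program given by
Lemma~\ref{sat}.
\end{proof}

\section{Conclusion}

The reduction of non-Herbrand stable models to Herbrand stable models given in
\cite{lpy} does not depend on domain closure or on the absence of function
symbols. Without these assumptions, one translation represents all countable
stable models. Another represents each of them at most once, and misses only
those that no sentence can represent uniquely. Whether it misses any is a
question that the usual axioms of set theory do not decide, but it is exact
whenever any translation is.

For finite models there is no such obstacle, and a safe disjunctive program
generates them without isomorphic repetitions. How well this encoding performs
in comparison with specialized methods of symmetry breaking is a topic for
future work.

\begin{thebibliography}{99}

\bibitem{cglr}
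J.~Crawford, M.~Ginsberg, E.~Luks, and A.~Roy.
Symmetry-breaking predicates for search problems.
In {\it Proceedings of KR}, 1996.

\bibitem{djca}
M.~Dan\v co, M.~Janota, M.~Codish, and J.~J. Ara\'ujo.
Complete symmetry breaking for finite models.
In {\it Proceedings of AAAI}, 2025.

\bibitem{eg95}
T.~Eiter and G.~Gottlob.
On the computational cost of disjunctive logic programming: propositional case.
{\it Annals of Mathematics and Artificial Intelligence} 15, 1995.

\bibitem{eg97}
T.~Eiter and G.~Gottlob.
Expressiveness of stable model semantics for disjunctive logic programs with
functions.
{\it Journal of Logic Programming} 33, 1997.

\bibitem{egm}
T.~Eiter, G.~Gottlob, and H.~Mannila.
Disjunctive Datalog.
{\it ACM Transactions on Database Systems} 22, 1997.

\bibitem{fll}
P.~Ferraris, J.~Lee, and V.~Lifschitz.
Stable models and circumscription.
{\it Artificial Intelligence} 175, 2011.

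\bibitem{ffhkmm}
E.~Fokina, S.-D. Friedman, V.~Harizanov, J.~Knight, C.~McCoy, and
A.~Montalb\'an.
Isomorphism relations on computable structures.
{\it Journal of Symbolic Logic} 77, 2012.

\bibitem{gss}
M.~Gebser, O.~Sabuncu, and T.~Schaub.
Finite model computation via answer set programming.
In {\it Proceedings of IJCAI}, 2011.

\bibitem{gk}
S.~Goncharov and J.~Knight.
Computable structure and non-structure theorems.
{\it Algebra and Logic} 41, 2002.

\bibitem{jech}
T.~Jech.
{\it Set Theory}, third edition. Springer, 2003.

\bibitem{kechris}
A.~Kechris.
The theory of countable analytical sets.
{\it Transactions of the American Mathematical Society} 202, 1975.

\bibitem{llp}
J.~Lee, V.~Lifschitz, and R.~Palla.
Safe formulas in the general theory of stable models.
arXiv:2307.09166. Preliminary report in {\it Proceedings of ICLP}, 2008.

\bibitem{lpy}
V.~Lifschitz, K.~Pichotta, and F.~Yang.
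Relational theories with null values and non-Herbrand stable models.
{\it Theory and Practice of Logic Programming} 12, 2012. arXiv:1210.4130.

\bibitem{mnr}
V.~Marek, A.~Nerode, and J.~Remmel.
The stable models of a predicate logic program.
{\it Journal of Logic Programming} 21, 1994.

\bibitem{mosch}
Y.~Moschovakis.
{\it Descriptive Set Theory}, second edition.
American Mathematical Society, 2009.

\bibitem{reiter}
R.~Reiter.
Towards a logical reconstruction of relational database theory.
In {\it On Conceptual Modelling}. Springer, 1984.

\bibitem{schlipf}
J.~Schlipf.
How uncomputable is general circumscription?
In {\it Proceedings of LICS}, 1986.

\bibitem{st}
D.~Schrittesser and A.~T\"ornquist.
Definable maximal discrete sets in forcing extensions.
{\it Mathematical Research Letters} 25, 2018. arXiv:1510.08781.

\bibitem{zz}
H.~Zhang and Y.~Zhang.
Expressiveness of logic programs under the general stable model semantics.
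{\it ACM Transactions on Computational Logic} 18, 2017.

\bibitem{zzyz}
H.~Zhang, Y.~Zhang, M.~Ying, and Y.~Zhou.
Translating first-order theories into logic programs.
In {\it Proceedings of IJCAI}, 2011.

\end{thebibliography}
\end{document}
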